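\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ZxN}{\mathbb{Z}^d\diamond\mathbb{N}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cH}{\mathcal{H}}
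\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\up}{{\uparrow}}
\newcommand{\Ind}[1]{\mathbf{1}_{#1}}
\DeclareMathOperator{\supp}{supp}

\title{\bf The local limit of rooted directed animals in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study directed animals on the body-centered lattice of dimension $d+1$. This is the square lattice if $d=1$, and no exact enumeration is known if $d\geq2$. For every $d$ we construct a canonical infinite directed animal, whose layers form a Markov chain. It is the local limit of size-biased Boltzmann animals. It is also the local limit of uniform animals with $n$ vertices, along all integers if $d\leq2$ and outside a set of sizes of vanishing weight in general. On the three-dimensional lattice, we prove that the generating function diverges at its critical point. Equivalently, the density of the hard-square gas diverges at its singularity on the negative axis. As a consequence, the infinite three-dimensional animal has infinitely many layers made of one vertex. Finally, we show that the layer process on the square lattice is recurrent, contrary to a conjecture of H\'enard, Maurel-Segala and Singh.
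\end{abstract}

\noindent\textbf{AMS Classification 2020:} Primary 82B41; 60K35; Secondary 60C05; 05A16.

\tableofcontents

\section{Introduction}

Fix $d\geq1$, write $|x|$ for the $\ell^1$ norm on $\Z^d$, and consider the lattice
$$\ZxN:=\{(x,j)\in\Z^d\times\N:\ |x|+j\hbox{ is even}\}.$$
The \emph{parents} of a vertex $(x,j)$ of height $j\geq1$ are the $2d$ vertices $(y,j-1)$ with $|y-x|=1$. A \emph{directed animal} is a set of vertices which contains a parent of each of its vertices of positive height. Its vertices of height $0$ form its \emph{source}, and it is a \emph{pyramid} if the source is the origin. The case $d=1$ is the square lattice oriented along a diagonal. The case $d=2$ is the body-centered cubic lattice oriented along an axis.

Dhar \cite{DHA82,DHA83} discovered that counting these animals amounts to solving the hard-core gas on $\Z^d$ at negative activity, a correspondence later explained by Viennot's theory of heaps \cite{VIE86}. The critical point of the animals is the first singularity of the gas, which is also the threshold of the Lov\'asz local lemma \cite{SS05}. It is expected to be a Yang--Lee edge singularity \cite{FIS78,CAR82,PF99}. This leads to the prediction that the number $a_n$ of pyramids with $n$ vertices satisfies
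\begin{equation}\label{eq:prediction}
a_n\approx t^{-n}n^{-\theta},
\end{equation}
with $\theta=1/2$ for $d=1$, $\theta=5/6$ for $d=2$ \cite{CAR85}, and $\theta>1$ for $d\geq3$. The case $d=1$ is classical. Dhar \cite{DHA83} treated a different three-dimensional lattice by means of Baxter's solution of hard hexagons \cite{BAX80}. On $\Z^2\diamond\N$, the gas is the unsolved hard-square model, and the evidence for \eqref{eq:prediction} is numerical \cite{TOD97}.

The probabilistic study of large animals near their root was initiated by H\'enard, Maurel-Segala and Singh \cite{HMS24}. For $d=1$, they proved that the uniform pyramid converges locally to an infinite animal, the \emph{uniform infinite pyramid} (UIP). They computed the Markov kernel of its layers and showed that it is a chain of finite ``sausages''. Their method is an encoding of the animal by a one-dimensional random walk, which is specific to the plane. In this paper we construct the UIP in every dimension, without any exact formula, and we prove that it is still a chain of sausages in the three-dimensional case.

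\subsection{Outline of the paper}

In Section \ref{sec:heaps}, we view animals as heaps of pieces. We show that every subsequential local limit is \emph{conformal}: inserting a piece under a heap multiplies its measure by $t:=\lim a_n^{-1/n}$. Convergence is thereby reduced to a uniqueness problem, whose nature depends on whether
$$G:=\sum_{n\geq1}a_nt^n$$
is finite. If $G=\infty$, a renewal argument is enough. If $G<\infty$, we use an exploration process, introduced in Section \ref{sec:explo}, whose martingales yield a bound on three-point functions (Proposition \ref{prop:three}). This bound controls the second moment of the number of pieces at which an infinite heap can be cut, and uniqueness follows in Section \ref{sec:limit}.

\begin{theorem*}[Theorem \ref{thm:limit} and Corollary \ref{cor:markov}]
For every $d\geq1$, there is a random infinite pyramid $\bar\bA$, whose layers form a Markov chain, with the following properties.
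\begin{enumerate}
\item The random pyramid equal to $\bC$ with probability proportional to $|\bC|s^{|\bC|}$ converges locally to $\bar\bA$ as $s\uparrow t$.
\item The uniform pyramid with $n$ vertices converges locally to $\bar\bA$ as $n\to\infty$ outside an exceptional set of vanishing weight. There is no exceptional set if $d\leq2$.
\end{enumerate}
\end{theorem*}

Section \ref{sec:properties} deals with the geometry of the limit. Its main result is obtained by comparing the three-point bound with a lower bound coming from a depth-first exploration.

\begin{theorem*}[Theorem \ref{thm:sausage}]
If $d\leq2$, then $G=\infty$ and $\bar\bA$ is a concatenation of i.i.d.\ finite animals. In particular, the infinite pyramid of the body-centered cubic lattice has infinitely many layers made of one vertex.
\end{theorem*}

The divergence of $G$ gives $\theta\leq1$ in \eqref{eq:prediction} for $d=2$. It means that the density of hard squares is unbounded at the negative singularity (Remark \ref{rem:gas}), a fact of which we know no earlier proof. We end with the square lattice, where it was conjectured in \cite[Section 5.2]{HMS24} that the layer process is transient.

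\begin{theorem*}[Theorem \ref{thm:recurrence}]
If $d=1$, the layer process of $\bar\bA$ is recurrent.
\end{theorem*}

The appendix contains the proof of a ratio limit theorem used in Section \ref{sec:heaps}.

\subsection{Additional comments}

Two points remain open when $d\geq3$. First, we do not decide whether $G$ is finite, and our construction covers both possibilities. Second, when $G<\infty$, we remove the exceptional set only under a regularity assumption on $(a_n)$. This assumption holds as soon as $a_nt^n$ is comparable to a regularly varying sequence, as in \eqref{eq:prediction}. Our methods rely on the heap structure, so they do not apply to the simple cubic lattice or to bond animals.

Several ingredients have antecedents. For heaps over a \emph{finite} graph, uniform measures at infinity and their Markov structure were obtained by Abbes and Mairesse \cite{AM15}. Their Perron--Frobenius approach is not available over $\Z^d$. The renewal argument is modeled on Kesten's irreducible bridges \cite{KES63,LSW04}. Ratio limit theorems for lattice clusters, including directed ones, are due to Madras \cite{MAD99}, following Kesten; we give a direct proof because we need arbitrary sources. The size-biased limit is the analogue of a construction of the incipient infinite cluster by van der Hofstad and J\'arai \cite{HJ04}. Proposition \ref{prop:three} is inspired by Gladkov's inequality for percolation \cite{GLA24}, which bounds the square of a three-point function by a product of three two-point functions. Our proof, by optional stopping, differs from his.

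\section{Encoding of an animal by a heap of pieces}\label{sec:heaps}

\subsection{Definitions and notations}

Elements of $\Z^d$ are called \emph{sites}. The letters $S,X,Y,Z$ denote finite sets of sites, and we often write $x$ for $\{x\}$. We let $N(S)$ be the set of sites having a neighbor in $S$, and we put $N[S]:=S\cup N(S)$.

\begin{definition}[\textbf{Heap}]
A heap is a sequence $\bH=(A_0,A_1,\ldots)$ of finite, possibly empty, sets of sites, called layers, such that no layer contains two neighboring sites and $A_{j+1}\subset N(A_j)$ for all $j$. Its pieces are the pairs $(x,j)$ with $x\in A_j$. They are partially ordered by the transitive closure of the relations $(x,j)<(y,k)$ for $j<k$ and $y\in N[x]$.
\end{definition}

We use the following notations.
\begin{itemize}
\item $|\bH|$ is the number of pieces, and $x(\bv)$ is the site of a piece $\bv$. We put $\up\bv:=\{\bw:\bw\geq\bv\}$.
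\item $\supp\bH$, $\min\bH=A_0$ and $\max\bH$ are the sets of sites of all pieces, of minimal pieces and of maximal pieces respectively. The heap \emph{hits} $Y$ if $\supp\bH\cap Y\neq\emptyset$, and \emph{avoids} $Y$ otherwise.
\item $\bH$ is a heap \emph{over} $S$ if $\min\bH\subset S$. The set of these heaps, which includes the empty heap, is $\cH(S)$. The number of those with $n$ pieces is $b_n(S)$.
\end{itemize}
Directed animals with finite source are the heaps whose first layer consists of even sites. In particular, pyramids are the non-empty heaps over $\{0\}$.

These objects are the \emph{strict} heaps of \cite{CF69,VIE86}, that is, those in which no piece covers a piece with the same site. We recall their basic property. Let $\bC$ be a finite heap and $\bU$ a heap with $\max\bC\cap\min\bU=\emptyset$. Dropping $\bU$ on $\bC$ gives a heap $\bC\cdot\bU$, in which each piece of $\bC$ at a site $x$ lies below each piece of $\bU$ with site in $N[x]$. (The condition on $\bC$ and $\bU$ is exactly what makes the product strict.) The pieces of $\bC$ keep their heights, and
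\begin{equation}\label{eq:min}
\min(\bC\cdot\bU)=\min\bC\,\cup\,\big(\min\bU\setminus N[\supp\bC]\big).
\end{equation}
Conversely, the factorizations $\bH=\bC\cdot\bU$ correspond bijectively to the upper sets of $\bH$ with finite complement. If $\bC$ is a finite pyramid, it follows that $\bC\cdot\bU$ is defined and is a pyramid if and only if $\bU$ is a heap over
$$\partial\bC:=N[\supp\bC]\setminus\max\bC.$$

\subsection{Conformal measures}

Planting a pyramid just above the top layer of another one shows that $a_{n+m}\geq a_na_m$. Also, $a_n$ grows at most exponentially, because the lattice has bounded degree. Hence $t=\lim a_n^{-1/n}$ exists and is positive. We set
$$u_n:=a_nt^n,\qquad\lambda:=\frac t{1+t}.$$
Let $S\neq\emptyset$. A path which starts at $0$, visits every site of $S$ and ends outside $S$ defines a pyramid $\bC_S$ with one piece per layer, and $S\subset\partial\bC_S$. Therefore
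\begin{equation}\label{eq:sandwich}
a_n\leq b_n(S)\leq a_{n+|\bC_S|}.
\end{equation}
The proof of the next result is given in the appendix.

\begin{proposition}[\textbf{Ratio limit}]\label{prop:ratio}
For every $S\neq\emptyset$, we have $b_n(S)/b_{n+1}(S)\to t$ as $n\to\infty$.
\end{proposition}

A \emph{cylinder} is a set of heaps obtained by prescribing the first few layers. For the topology generated by the cylinders, each $\cH(S)$ is compact and open. Local convergence is convergence in law for this topology.

\begin{definition}[\textbf{Conformal measure}]
A conformal measure is a translation invariant Borel measure $\eta$ on infinite heaps such that $\eta(\cH(0))=1$ and
\begin{equation}\label{eq:conformal}
\eta(\bC\cdot\mathcal E)=t^{|\bC|}\,\eta(\mathcal E)
\end{equation}
for every finite heap $\bC$ and every Borel set $\mathcal E$ of heaps $\bU$ with $\max\bC\cap\min\bU=\emptyset$.
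\end{definition}

We abbreviate $\eta(S):=\eta(\cH(S))$. Taking $\bC=\bC_S$ in \eqref{eq:conformal} shows that $\eta(S)<\infty$, and that $\eta$ is determined by its restriction to $\cH(0)$. This restriction is the law of a random infinite pyramid.

Let $m_n:=a_n^{-1}\sum_{|\bH|=n}\delta_{\bH}$. The restriction of $m_n$ to $\cH(0)$ is the law of the uniform pyramid with $n$ vertices.

\begin{proposition}[\textbf{Subsequential limits}]\label{prop:subseq}
Every subsequence of $(m_n)$ has a further subsequence which converges, weakly on each $\cH(S)$, to a conformal measure.
\end{proposition}

\begin{proof}
By \eqref{eq:sandwich} and Proposition \ref{prop:ratio}, $m_n(\cH(S))=b_n(S)/a_n$ is bounded in $n$. A diagonal argument gives a translation invariant limit $\eta$ with $\eta(0)=1$. Each finite heap is an isolated point, so it receives no mass.

The cylinder $\mathcal E$ with layers $A_0,\ldots,A_j$ has mass $b_{n-k}(N(A_j))/a_n$, where $k=|A_0|+\dots+|A_j|$. Hence $m_{n+1}(\mathcal E)-m_n(\mathcal E)\to0$ by Proposition \ref{prop:ratio}. Suppose that $A_0\cap\max\bC=\emptyset$. Multiplication by $\bC$ raises each piece by an amount between $0$ and $|\bC|$, so $\bC\cdot\mathcal E$ is a finite union of cylinders. We can thus pass to the limit in
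$$m_n(\bC\cdot\mathcal E)=\frac{a_{n-|\bC|}}{a_n}\,m_{n-|\bC|}(\mathcal E).$$
This gives \eqref{eq:conformal} for cylinders, and hence for Borel sets.
\end{proof}

\section{Exploration of a Boltzmann heap}\label{sec:explo}

\emph{Throughout this section we assume that $G<\infty$.} The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide positive constants depending only on $d$.

\subsection{Hitting probabilities and cut pieces}

Let $r(S):=\sum_{n\geq0}b_n(S)t^n$ and $\rho:=r(0)=1+G$. Take a heap over $S\cup Y$, and consider the upper set generated by its pieces with site in $Y$. If the complement of this set is finite, we get a factorization $\bC\cdot\bU$, where $\bC$ is a finite heap over $S$ which avoids $Y$, and $\bU$ is a heap over $Y$. Every such pair arises exactly once. Therefore
\begin{equation}\label{eq:factor}
r(S\cup Y)=r(Y)\sum_{\substack{\bC\in\cH(S)\text{ finite}\\ \bC\text{ avoids }Y}}t^{|\bC|}\ \leq\ r(S)\,r(Y).
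\end{equation}
In particular $r(S)<\infty$. The \emph{Boltzmann heap} over $S$ is the random finite heap equal to $\bH\in\cH(S)$ with probability $t^{|\bH|}/r(S)$. By \eqref{eq:factor}, it avoids and hits $Y$ with respective probabilities
$$q(S,Y):=\frac{r(S\cup Y)}{r(S)\,r(Y)}\qquad\hbox{and}\qquad p(S,Y):=1-q(S,Y).$$
The function $p$ is symmetric. It is non-decreasing and subadditive in $Y$, hence also in $S$. We define
$$\tau(x):=p(0,x),\qquad\chi(R):=\sum_{|x|\leq R}\tau(x),\qquad g(x):=\sum_{\bC:\ x\in\partial\bC}t^{|\bC|},$$
where the last sum is over finite pyramids. We have $0<\tau(x)=\tau(-x)\leq1$. Since the Boltzmann heap is finite, $\tau(x)\to0$ as $|x|\to\infty$.

\begin{lemma}\label{lem:harnack}
We have $p(N[x],N[y])\lesssim\tau(x-y)$ and $g(x)\asymp\tau(x)$.
\end{lemma}

\begin{proof}
Let $x'$ be a neighbor of $x$. If a pyramid hits $x$ and avoids $x'$, we can drop a piece on it at $x'$. This operation is injective, so $\tau(x)\leq(1+1/t)\tau(x')$. The first claim follows by subadditivity, and it gives $g(x)\leq\rho\,p(0,N[x])\lesssim\tau(x)$.

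Conversely, let $\bC$ be a pyramid which hits $x$. If $x\notin\partial\bC$, then $x\in\max\bC$, so $x'\in\partial\bC$. Dropping a piece at $x'$ then gives a pyramid $\bC'$ with $x\in\partial\bC'$. Hence $\rho\,\tau(x)\leq(1+1/t)g(x)$.
\end{proof}

\begin{definition}[\textbf{Cut pieces and one-ended measures}]
A piece $\bv$ of an infinite heap is a cut piece if the complement of $\up\bv$ is finite. A conformal measure is one-ended if almost every heap has a cut piece in its first layer.
\end{definition}

Given a one-ended conformal measure $\eta$, we put $\kappa(S):=\eta(S)/r(S)$. Let $\mathcal E_Y$ be the set of infinite heaps in which the pieces with site in $Y$ generate an upper set with finite complement.

\begin{lemma}\label{lem:kappa}
The function $\kappa$ is non-decreasing and subadditive. More precisely,
\begin{equation}\label{eq:overlap}
\eta\big(\cH(X\cup Y)\cap\mathcal E_X\cap\mathcal E_Y\big)=r(X\cup Y)\big(\kappa(X)+\kappa(Y)-\kappa(X\cup Y)\big).
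\end{equation}
\end{lemma}

\begin{proof}
The factorization used for \eqref{eq:factor}, together with \eqref{eq:conformal}, gives
$$\eta\big(\cH(X\cup Y)\cap\mathcal E_Y\big)=\frac{r(X\cup Y)}{r(Y)}\,\eta(Y)=r(X\cup Y)\,\kappa(Y).$$
Hence $\kappa(Y)\leq\kappa(X\cup Y)$. Since $\eta$ is one-ended, almost every heap over $X\cup Y$ lies in $\mathcal E_X\cup\mathcal E_Y$, and \eqref{eq:overlap} follows by inclusion-exclusion.
\end{proof}

\subsection{The exploration and its martingales}

Let $x\in S$ and $S':=S\setminus\{x\}$. By \eqref{eq:min}, the heaps over $S$ with a minimal piece at $x$ are the products of this piece with a heap over $S'\cup N(x)$. Thus
\begin{equation}\label{eq:rec}
r(S)=r(S')+t\,r(S'\cup N(x)),\qquad\eta(S)=\eta(S')+t\,\eta(S'\cup N(x)).
\end{equation}
The first identity is a form of the usual deletion recursion for the independence polynomial. We read it as a transition probability.

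An \emph{exploration} is a sequence of random sets $(S_m)$ built as follows. If $S_m=S$ is not empty, we choose a site $x_m=x\in S$, as a function of the past, and we \emph{test} it:
$$S_{m+1}:=\begin{cases}
S'&\hbox{with probability }r(S')/r(S)\quad\hbox{(failure)},\\
S'\cup N(x)&\hbox{with probability }t\,r(S'\cup N(x))/r(S)\quad\hbox{(success)}.
\end{cases}$$
The empty set is absorbing. Failure has probability at least $1/\rho$, by \eqref{eq:factor}. Success has probability at least $\lambda$, because $r$ is non-decreasing.

An exploration can be realized on a Boltzmann heap over $S_0$: a test asks whether the current heap has a minimal piece at $x$, and removes this piece if so. Given the past, the current heap is then a Boltzmann heap over $S_m$. There are finitely many successes and each failure removes a site, so every exploration reaches $\emptyset$ a.s. We also see that
\begin{equation}\label{eq:touch}
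p(S,Y)\geq\lambda\qquad\hbox{whenever }S\cap Y\neq\emptyset.
\end{equation}

For a set function $\varphi$ and $x\in S$, let $\cL_x\varphi(S)$ be the expected decrease of $\varphi$ when $x$ is tested:
$$r(S)\,\cL_x\varphi(S)=(r\varphi)(S)-(r\varphi)(S')-t\,(r\varphi)(S'\cup N(x)).$$
By \eqref{eq:rec}, we have $\cL_x\kappa=0$, so $\kappa(S_m)$ is a martingale. Next, put
$$\varphi^Y(S):=q(S,Y)\,\varphi(S\cup Y),\qquad\hbox{so that}\qquad(r\varphi^Y)(S)=\frac{(r\varphi)(S\cup Y)}{r(Y)}.$$
The set $S'\cup Y$ equals $(S\cup Y)\setminus\{x\}$ if $x\notin Y$, and equals $S\cup Y$ if $x\in Y$. Hence
\begin{equation}\label{eq:LY}
\cL_x\varphi^Y(S)=\begin{cases}
q(S,Y)\,\cL_x\varphi(S\cup Y)&\hbox{if }x\notin Y,\\[1mm]
-\dfrac{t\,(r\varphi)(S\cup Y\cup N(x))}{r(S)\,r(Y)}&\hbox{if }x\in Y.
\end{cases}
\end{equation}
Taking $\varphi=1$, we obtain
\begin{equation}\label{eq:Lp}
\cL_x\,p(\cdot,Y)(S)=\Ind{x\in Y}\,\frac{t\,r(S\cup Y\cup N(x))}{r(S)\,r(Y)}.
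\end{equation}
Thus $p(S_m,Y)$ is a supermartingale, and it is a martingale as long as no site of $Y$ is tested.

\begin{lemma}\label{lem:chi}
If there exists a one-ended conformal measure, then $\chi(R)\geq\lambda R$ for every integer $R\geq1$.
\end{lemma}

\begin{proof}
Start from $\{0\}$ and test only sites with $|x|<R$, until none is left. We end with a subset $\Sigma$ of the sphere $\{|y|=R\}$. Only finitely many states are possible, so optional stopping and subadditivity give $\kappa(0)=\E[\kappa(\Sigma)]\leq\kappa(0)\,\E[|\Sigma|]$. On the other hand, $\lambda\,\P(y\in\Sigma)\leq\E[p(\Sigma,y)]\leq\tau(y)$ by \eqref{eq:touch}. Therefore $\sum_{|y|=R}\tau(y)\geq\lambda$, and we sum over the radii.
\end{proof}

\subsection{A three-point inequality}

We consider two choices of a set function $\varphi$ and a set $Z$:
\begin{enumerate}
\item[(a)] $\varphi=\kappa$ for a one-ended conformal measure, and $Z=\emptyset$;
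\item[(b)] $\varphi=p(\cdot,z)$ for some site $z$, and $Z=\{z\}$.
\end{enumerate}
In both cases $\varphi$ is non-decreasing and subadditive, vanishes only on $\emptyset$, and satisfies $\cL_x\varphi=0$ for $x\notin Z$. Given $Y\neq\emptyset$, we define
\begin{equation}\label{eq:M}
M(S):=\varphi(S)+\varphi(Y)-\varphi^Y(S).
\end{equation}
Then $M(\emptyset)=0$ and
\begin{equation}\label{eq:Mbounds}
0\ \leq\ \varphi(S)+\varphi(Y)-\varphi(S\cup Y)\ \leq\ M(S)\ \leq\ \varphi(Y)+p(S,Y)\,\varphi(S).
\end{equation}

\begin{proposition}[\textbf{Three-point inequality}]\label{prop:three}
Let $X\neq\emptyset$ and write $p=p(X,Y)$. Then
$$\lambda\,M(X)\ \leq\ 2\sqrt{p\,\varphi(X)\varphi(Y)}+p\,\varphi(X)+p\,\varphi(Y)+\Ind{Z\neq\emptyset}\,\varphi(X)\varphi(Y).$$
\end{proposition}

\begin{proof}
Fix $\ell\geq\varphi(X)$ and run any exploration from $X$. Let $T$ be the first time at which $S_m$ is empty, or meets $Y\cup Z$, or satisfies $\varphi(S_m)>\ell$. No site of $Y\cup Z$ is tested before $T$. By \eqref{eq:LY} and \eqref{eq:Lp}, the processes $\varphi(S_m)$, $p(S_m,Y)$ and $M(S_m)$, stopped at $T$, are martingales.

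A failure does not increase $\varphi$. By the martingale property, a success before $T$ multiplies $\varphi$ by at most $1/\lambda$. Hence $\varphi(S_m)\leq\ell/\lambda$ for $m\leq T$, and the three martingales are bounded. By optional stopping and \eqref{eq:Mbounds},
$$M(X)=\E[M(S_T)]\leq\varphi(Y)\,\P(S_T\neq\emptyset)+\frac\ell\lambda\,\E[p(S_T,Y)]=\varphi(Y)\,\P(S_T\neq\emptyset)+\frac{\ell\,p}\lambda.$$
Optional stopping, Markov's inequality and \eqref{eq:touch} also give
$$\P(S_T\neq\emptyset)\leq\frac{\varphi(X)}\ell+\frac p\lambda+\Ind{Z\neq\emptyset}\,\frac{\varphi(X)}\lambda.$$
We conclude by choosing $\ell=\varphi(X)+\sqrt{\varphi(X)\varphi(Y)/p}$.
\end{proof}

We record two consequences. Define
$$\Gamma(x,y):=\sqrt{\tau(x)\tau(y)\tau(x-y)}+\tau(x)\tau(y)+\big(\tau(x)+\tau(y)\big)\tau(x-y).$$
In case (b) with $z=0$, the quantity $\varphi(X)+\varphi(Y)-\varphi(X\cup Y)$ is the probability that the Boltzmann heap over $\{0\}$ hits both $X$ and $Y$. Taking $X=N[x]$ and $Y=N[y]$ and using Lemma \ref{lem:harnack}, we get
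\begin{equation}\label{eq:threeC}
\sum_{\bC:\ x,y\in\partial\bC}t^{|\bC|}\ \lesssim\ \Gamma(x,y),
\end{equation}
where the sum is over finite pyramids. In case (a), the proposition and \eqref{eq:overlap} give
\begin{equation}\label{eq:threeU}
\eta\big(\cH(\{x,y\})\cap\mathcal E_x\cap\mathcal E_y\big)\ \lesssim\ \sqrt{\tau(x-y)}.
\end{equation}

\section{Local limits of directed animals}\label{sec:limit}

We no longer assume that $G$ is finite. We say that a set $\cN$ of positive integers has \emph{full weight} if
$$\sum_{n\notin\cN}n\,a_ns^n=o\Big(\sum_{n\geq1}n\,a_ns^n\Big)\qquad\hbox{as }s\uparrow t.$$

\begin{theorem}[\textbf{Local limit of finite pyramids}]\label{thm:limit}
Let $d\geq1$. Then $\sum_nn\,u_n=\infty$, and there are a random infinite pyramid $\bar\bA$ and a set $\cN$ of full weight such that:
\begin{enumerate}
\item The uniform pyramid with $n$ vertices converges locally to $\bar\bA$ as $n\to\infty$ in $\cN$.
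\item The random pyramid equal to $\bC$ with probability proportional to $|\bC|s^{|\bC|}$ converges locally to $\bar\bA$ as $s\uparrow t$.
\end{enumerate}
One can take for $\cN$ the set of all positive integers if $d\leq2$, more generally if $G=\infty$, and also if
\begin{equation}\label{eq:doubling}
\sup_{n\geq1}\ \max_{n/2\leq m\leq n}\ \frac{u_m}{u_n}<\infty.
\end{equation}
\end{theorem}

As in \cite{HMS24}, we call $\bar\bA$ the \emph{uniform infinite pyramid} (UIP). The proof occupies the rest of this section, except for the fact that $G=\infty$ when $d\leq2$, which is Theorem \ref{thm:sausage}.

\subsection{The divergent case}

A layer of positive height is a \emph{pinching layer} if it has exactly one element. A \emph{sausage} is a finite pyramid whose top layer is its only pinching layer. Sausages are concatenated by identifying the top vertex of one with the root of the next.

\begin{proposition}\label{prop:renewal}
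If $G=\infty$, there is a unique conformal measure. The associated pyramid is a concatenation of i.i.d.\ sausages, each equal to $\bC$ with probability $t^{|\bC|-1}$. If $G<\infty$, the pyramid associated with any conformal measure has finitely many pinching layers a.s.
\end{proposition}

\begin{proof}
Let $\eta$ be a conformal measure, and let $\bC$ be a finite pyramid whose top layer is a pinching layer. Apply \eqref{eq:conformal} to $\bC$ without its top vertex. We find that the infinite pyramid starts with the layers of $\bC$ with probability $t^{|\bC|-1}$. For distinct sausages these events are disjoint, so the total weight $\iota:=\sum t^{|\bC|-1}$ of the sausages is at most $1$.

Each $\bC$ as above is a concatenation of sausages in a unique way, and the weights multiply. The expected number of pinching layers is therefore
$$\sum_{i\geq1}\iota^i=\sum_{\bC}t^{|\bC|-1}\in[G,\,G/t].$$
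The lower bound comes from adding one vertex above the top layer of an arbitrary pyramid. This proves the last claim. If $G=\infty$, then $\iota=1$. For every $i$, the pyramid then starts with $i$ independent sausages with the stated law, and this determines $\eta$.
\end{proof}

\subsection{The convergent case: one-ended limits}

In this subsection and the next one, we assume that $G<\infty$. Let $\bar u_k:=\sum_{j\geq k}u_j$. By Proposition \ref{prop:ratio}, we can choose integers $K(n)\to\infty$ with $K(n)=o(n)$ such that $u_{n-k}\leq2u_n$ for $0\leq k\leq K(n)$. We set
$$\sigma_n:=\frac1{u_n}\sum_{K(n)<k<n-K(n)}u_k\,u_{n-k}.$$

\begin{proposition}\label{prop:oneended}
We have $\liminf_n\sigma_n=0$. Every limit of $(m_n)$ along a subsequence on which $\sigma_n\to0$ is one-ended. In particular, there exists a one-ended conformal measure.
\end{proposition}

\begin{proof}
The first claim is a general fact about heavy-tailed sequences, in the spirit of \cite{FK07}. Suppose that $\sigma_n\geq\delta>0$ for all large $n$. Fix $K$ with $\bar u_K<\delta/8$, and then $n_1>K$ such that $\sigma_n\geq\delta$ and $K(n)\geq K$ for $n>n_1$. The polynomials $f_L(z):=\sum_{K<n\leq L}u_nz^n$ satisfy $\delta(f_L-f_{n_1})\leq f_L^2$ for $L\geq n_1$ and $z\geq0$. Choose $z_0>1$ with $f_{n_1}(z_0)<\delta/4$. On $[1,z_0]$ we have $\delta f_L-f_L^2<\delta^2/4$, so $f_L$ does not take the value $\delta/2$ there. Since $f_L(1)<\delta/2$, we get $f_L(z_0)<\delta/2$ for all $L$. This contradicts $u_n^{1/n}\to1$.

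For the second claim, fix $S\neq\emptyset$ and $K$. Let $\mathcal O_K$ be the set of heaps over $S$ such that, for every minimal piece $\bv$, more than $K$ pieces lie outside $\up\bv$. This set is open. A heap in $\mathcal O_K$ with $n$ pieces has a minimal piece $\bv$ with $|\up\bv|\geq n/|S|$. It thus factorizes as $\bC\cdot\bU$, where $\bU$ is a translated pyramid rooted in $S$, and $\bC$ is a heap over $S$ with $K<|\bC|\leq n-n/|S|$. Let $\beta:=\sup_kb_k(S)/a_k<\infty$. For $n$ large,
$$m_n(\mathcal O_K)\leq\frac{\beta\,|S|}{u_n}\sum_{K<k<n-K(n)}u_k\,u_{n-k}\leq\beta\,|S|\,(2\bar u_K+\sigma_n).$$
The limit $\eta$ therefore satisfies $\eta(\mathcal O_K)\leq2\beta|S|\bar u_K$. Hence $\eta(\bigcap_K\mathcal O_K)=0$, as required.
\end{proof}

\subsection{The convergent case: uniqueness}

\begin{proposition}[\textbf{Uniqueness}]\label{prop:unique}
There is only one one-ended conformal measure.
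\end{proposition}

The idea is that the part of the pyramid left below a cut piece has the same intensity under every conformal measure. Biasing the law by the number of cut pieces in a large ball thus produces a universal answer. We show that this bias has no effect in the limit.

\begin{proof}
Let $\eta$ be a one-ended conformal measure and let $\bH$ be the associated infinite pyramid, with law $\P$. Put $\omega_R(x):=\min\big(1,(2-|x|/R)^+\big)$ and
$$J_R(\bH):=\sum_{\bv}\omega_R(x(\bv)),\qquad\gamma_R:=\sum_x\omega_R(x)\,g(x).$$
Here and below, $\bv$ ranges over the cut pieces of $\bH$ other than its root. Since $\chi(R)\lesssim R^d$, there are infinitely many integers $R$ with $\chi(4R)\leq5^d\chi(R)$. We let $R\to\infty$ along this set, which does not depend on $\eta$. By Lemmas \ref{lem:harnack} and \ref{lem:chi},
\begin{equation}\label{eq:gamma}
\gamma_R\asymp\chi(4R)\longrightarrow\infty.
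\end{equation}

\medskip
\noindent\textit{Step 1: first moment.} A cut piece $\bv$ corresponds to a factorization $\bH=\bC\cdot\bU$, where $\bC$ is a finite pyramid and $\bU=\up\bv$ is an infinite pyramid translated by $x=x(\bv)\in\partial\bC$. Write $\Theta_{\bC,x}(\bH):=\bC\cdot(x+\bH)$. By \eqref{eq:conformal} and translation invariance, we have, for every measurable $F\geq0$,
\begin{equation}\label{eq:first}
\E[J_R\,F]=\sum_{\bC}t^{|\bC|}\sum_{x\in\partial\bC}\omega_R(x)\,\E[F\circ\Theta_{\bC,x}].
\end{equation}
In particular $\E[J_R]=\gamma_R$.

\medskip
\noindent\textit{Step 2: second moment.} We count the pairs $(\bv,\bw)$ of cut pieces with sites $x,y$ satisfying $|x|,|y|\leq2R$. The diagonal contributes at most $\gamma_R$ to $\E[J_R^2]$. If $\bv<\bw$, then $\bw$ is a cut piece of $\up\bv$. Using the factorization of Step 1 twice, the expected number of such pairs with given sites is $g(x)g(y-x)$.

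Suppose that $\bv$ and $\bw$ are not comparable. Then $\bU=\up\bv\cup\up\bw$ has exactly two minimal pieces, at $x$ and $y$, and it belongs to $\mathcal E_x\cap\mathcal E_y$. Its complement is a finite pyramid $\bC$ with $x,y\in\partial\bC$. By \eqref{eq:conformal}, \eqref{eq:threeC} and \eqref{eq:threeU}, the expected number of such pairs is at most a constant times
$$\Gamma(x,y)\sqrt{\tau(x-y)}\ \leq\ \tau(x)\tau(y)+2\big(\tau(x)+\tau(y)\big)\tau(x-y).$$
Summing over $x$ and $y$ and using \eqref{eq:gamma}, we obtain $\E[J_R^2]\lesssim\chi(4R)^2\lesssim\gamma_R^2$.

\medskip
\noindent\textit{Step 3: $J_R/\gamma_R$ converges weakly to $1$ in $L^2(\P)$.} The sequence is bounded by Step 2. Let $W$ be a weak limit along a subsequence. Then $W\geq0$ and $\E[W]=1$.

Fix a finite pyramid $\bC$ and $x\in\partial\bC$, and let $\Theta=\Theta_{\bC,x}$. By \eqref{eq:conformal}, the image of $\P$ under $\Theta$ is at most $t^{-|\bC|}\P$. So $F\mapsto F\circ\Theta$ is a bounded operator on $L^2(\P)$, and $(J_R\circ\Theta-J_R)/\gamma_R$ converges weakly to $W\circ\Theta-W$ along the subsequence. Now, the cut pieces of $\Theta(\bH)$ are those of $\bH$, translated by $x$, together with some pieces of $\bC$. Since $\omega_R$ is $(1/R)$-Lipschitz, we get for $R\geq|x|$
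$$\E\big[|J_R\circ\Theta-J_R|\big]\leq|\bC|+1+\frac{|x|}R\sum_{|y|\leq4R}g(y)=o(\gamma_R).$$
Hence $W\circ\Theta=W$ a.s., for all $\bC$ and $x$. Formula \eqref{eq:first} with $F=W$ now reads $\E[J_RW]=\gamma_R$. Dividing by $\gamma_R$ and passing to the limit gives $\E[W^2]=1$. Thus $W=1$ a.s.

\medskip
\noindent\textit{Step 4: identification.} Let $F$ be the indicator of a cylinder which prescribes the layers up to height $j$. In a pyramid, a piece at site $x$ has height at least $|x|$. So if $|x|>j$, then $F\circ\Theta_{\bC,x}$ is constant and equal to $F(\bC)$. The terms of \eqref{eq:first} with $|x|\leq j$ have a sum which is bounded in $R$. By Step 3 and \eqref{eq:gamma}, we conclude that
$$\E[F]=\lim_R\frac{\E[J_RF]}{\gamma_R}=\lim_R\frac1{\gamma_R}\sum_{\bC}t^{|\bC|}F(\bC)\sum_{x\in\partial\bC}\omega_R(x).$$
The right-hand side does not depend on $\eta$.
\end{proof}

\subsection{Convergence and Markov property}

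From now on, $\eta$ denotes the unique conformal measure if $G=\infty$, and the unique one-ended conformal measure if $G<\infty$. The UIP $\bar\bA$ is the associated pyramid.

\begin{proof}[Proof of Theorem \ref{thm:limit}]
We show that $\sum n\,u_n=\infty$ and that $m_n\to\eta$ along a set $\cN$ of full weight. This gives the first item. The second item follows, because the law considered there is a mixture of the uniform laws, with weights proportional to $n\,a_ns^n$.

If $G=\infty$, then $\sum n\,u_n=\infty$, and Propositions \ref{prop:subseq} and \ref{prop:renewal} show that $m_n\to\eta$ along all integers. By Theorem \ref{thm:sausage}, this covers the case $d\leq2$.

Assume that $G<\infty$. The sum $\sum_x\tau(x)$ is the expected size of the support of the Boltzmann heap over $\{0\}$, so it is at most $\sum n\,u_n$. It is infinite by Proposition \ref{prop:oneended} and Lemma \ref{lem:chi}. Next, Propositions \ref{prop:subseq}, \ref{prop:oneended} and \ref{prop:unique} show that $m_n\to\eta$ along every subsequence on which $\sigma_n\to0$. Under \eqref{eq:doubling}, we have $\sigma_n=O(\bar u_{K(n)})\to0$ along all integers. In general, we take
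$$\cN:=\big\{n:\ \sigma_n\leq\bar u_{K(n)}^{1/2}\big\},$$
and it remains to check that this set has full weight. Fix $K$ and let $z=s/t<1$. If $n\notin\cN$ and $K(n)\geq K$, then
$$n\,u_nz^n\ \leq\ \frac{2nz^n}{\bar u_{K(n)}^{1/2}}\sum_{K(n)<k\leq n/2}u_k\,u_{n-k}\ \leq\ 4\sum_{K<k\leq n/2}\frac{u_k}{\bar u_k^{1/2}}\,(n-k)\,u_{n-k}\,z^{n-k}.$$
Since $u_k/\bar u_k^{1/2}\leq2(\bar u_k^{1/2}-\bar u_{k+1}^{1/2})$, summing over $n$ gives
$$\sum_{n\notin\cN}n\,u_nz^n\ \leq\sum_{n:\,K(n)<K}n\,u_n\ +\ 8\,\bar u_K^{1/2}\sum_{n\geq1}n\,u_nz^n.$$
The first sum on the right is finite. We conclude by letting $z\uparrow1$ and then $K\to\infty$.
\end{proof}

A finite non-empty set of sites is \emph{admissible} if all its elements have the same parity. For such a set $A$, let $a_n(A)$ be the number of heaps with $n$ pieces and first layer $A$. Up to a translation, these are the directed animals with source $A$.

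\begin{corollary}[\textbf{Markov property}]\label{cor:markov}
For every admissible $A$, the ratio $a_n(A)/a_n$ converges along $\cN$ to a limit $h(A)\in(0,\infty)$. The layers of $\bar\bA$ form a Markov chain with kernel
$$\bar Q(A,B)=t^{|A|}\,\frac{h(B)}{h(A)},\qquad\emptyset\neq B\subset N(A).$$
Along $\cN$, the uniform directed animal with source $A$ converges locally to this chain started from $A$.
\end{corollary}

\begin{proof}
The limit is $h(A):=\eta(\{\min\bH=A\})$. By \eqref{eq:conformal}, we have $h(A)=t^{|A|}\eta(N(A))\geq t^{|A|}>0$. Again by \eqref{eq:conformal}, the cylinder with non-empty layers $A_0,\ldots,A_j$ has measure $t^{|A_0|+\dots+|A_{j-1}|}h(A_j)$. The remaining claims follow by dividing by $h(A_0)$.
\end{proof}

\begin{remark}\label{rem:d1}
For $d=1$, it is proved in \cite{HMS24} that this kernel is irreducible and is given by $t=1/3$ and $h(\{x_1<\dots<x_k\})=\prod_{i<k}(x_{i+1}-x_i-1)$.
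\end{remark}

\section{Some properties of the local limits}\label{sec:properties}

\subsection{Sausaging of the UIP up to dimension three}

By Proposition \ref{prop:renewal}, the UIP has infinitely many pinching layers if and only if $G=\infty$.

\begin{theorem}[\textbf{Divergence and sausaging}]\label{thm:sausage}
If $d\leq2$, then $G=\infty$. Consequently, the UIP is a concatenation of i.i.d.\ sausages and has infinitely many pinching layers a.s.
\end{theorem}

\begin{remark}[\textbf{Hard squares}]\label{rem:gas}
Let $\Xi_\Lambda(z)$ be the partition function of the hard-core gas with activity $z$ in a finite set $\Lambda\subset\Z^d$. For $0<s<t$ and $z=-s/(1+s)$, the inversion formula for heaps \cite{CF69,VIE86} gives Dhar's expression for the density of the gas:
$$\lim_{\Lambda\uparrow\Z^d}\Big(1-\frac{\Xi_{\Lambda\setminus\{0\}}(z)}{\Xi_\Lambda(z)}\Big)=-\sum_{n\geq1}a_ns^n.$$
For $d=2$, the theorem therefore says that the density of hard squares tends to $-\infty$ as $z$ decreases to the singularity $-\lambda$. According to \eqref{eq:prediction}, the condition $d\leq2$ should be sharp.
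\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:sausage}]
Let $d$ be arbitrary and assume that $G<\infty$. We prove that
\begin{equation}\label{eq:volume}
\sum_{|x|\leq4R}\sqrt{\tau(x)}\ \gtrsim\ R^2\qquad\hbox{for infinitely many }R.
\end{equation}
Since $\tau(x)\to0$, the left-hand side is $o(R^d)$. So \eqref{eq:volume} forces $d\geq3$.

We run the exploration from $\{0\}$ in depth-first order. The current set is stored as a stack, and we always test and remove its top site $x$. In case of success, the sites of $N(x)$ which are not in the stack are pushed on it, one after the other. Each push creates an \emph{entry}, which we call a child of the entry just tested. The initial entry has generation $0$. Every entry is tested exactly once, and an entry of generation $j$ has a site of norm at most $j$. For an entry $e$ with site $x$, let $S^e$ be the set of sites below it in the stack. This set does not change until $e$ is tested, at which time the current set is $S^e\cup\{x\}$.

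Fix $R\geq1$, let $D:=\{y:R<|y|\leq2R\}$, and define
$$\psi(S):=\sum_{y\in D}p(S,y),\qquad\delta_e:=\psi(S^e\cup\{x\})-\psi(S^e)\geq0,\qquad V:=\E\Big[\sum_{e\in\mathcal G}\delta_e^2\Big],$$
where $\mathcal G$ is the set of entries of generation less than $R$. We bound $V$ from both sides.

\medskip
\noindent\textit{Lower bound.} Suppose that $e\in\mathcal G$ is tested at time $m$. By telescoping, the sum of $\delta_{e'}$ over the children $e'$ of $e$ equals $\psi(S_{m+1})-\psi(S^e)$. The site of $e$ is not in $D$, so by \eqref{eq:Lp} the conditional expectation of this sum is $\delta_e$. By induction on the generation,
$$\E\Big[\sum_{e\in\mathcal G}\delta_e\Big]=R\,\psi(0)=R\,\big(\chi(2R)-\chi(R)\big).$$
By \eqref{eq:Lp} again, each test of a site $x$ decreases the non-negative supermartingale $p(S_m,x)$ by at least $t/\rho$ on average. The expected number of tests of $x$ is thus at most $\rho\,\tau(x)/t$, and $\E[|\mathcal G|]\lesssim\chi(R)$. The Cauchy--Schwarz inequality yields
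\begin{equation}\label{eq:Vlower}
R^2\big(\chi(2R)-\chi(R)\big)^2\ \lesssim\ \chi(R)\,V.
\end{equation}

\medskip
\noindent\textit{Upper bound.} Consider the conditional expectation of $\psi(S_{m+1})^2-\psi(S_m)^2$ when an entry $e$ with site $x$ is tested. If $x\notin D$, it equals the conditional variance of $\psi(S_{m+1})$. This is at least $\delta_e^2/\rho$, because a failure decreases $\psi$ by $\delta_e$. If $x\in D$, it is at least $-2\psi(S_m)\cL_x\psi(S_m)$ by convexity, and $\cL_x\psi\leq t\rho^{2d}$ by \eqref{eq:Lp} and \eqref{eq:factor}. Since $\psi$ is bounded and $\psi(S_m)$ is eventually $0$, summing over $m$ gives
\begin{equation}\label{eq:Vtests}
V\ \lesssim\ \sum_{y,z\in D}\E\Big[\sum_{m:\ x_m=y}p(S_m,z)\Big].
\end{equation}

Fix $y$ and $z$, and let $M$ be the function \eqref{eq:M} with $\varphi=p(\cdot,z)$ and $Y=\{y\}$. We compute $\cL_xM$ from \eqref{eq:LY} and \eqref{eq:Lp}.
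\begin{itemize}
\item If $x\notin\{y,z\}$, then $\cL_xM(S)=0$.
\item If $x=z\neq y$, then, by \eqref{eq:factor},
$$\cL_xM(S)=\frac t{\rho\,r(S)}\Big(r(S\cup N(z))-\frac{r(S\cup N(z)\cup\{y\})}\rho\Big)\geq0.$$
\item If $x=y$, then, since $\cL_y\varphi\geq0$,
$$\cL_xM(S)\geq\frac{t\,(r\varphi)(S\cup N(y))}{\rho\,r(S)}\geq\frac t\rho\,p(S,z).$$
\end{itemize}
Hence $M(S_m)$ is a non-negative supermartingale, and the expectation in \eqref{eq:Vtests} is at most $\rho\,M(0)/t$. Proposition \ref{prop:three} with $X=\{0\}$ gives $M(0)\lesssim\Gamma(y,z)$. Using $2\sqrt{\tau(y)\tau(z)}\leq\tau(y)+\tau(z)$ and $\tau\leq\sqrt\tau$, we find
\begin{equation}\label{eq:Vupper}
V\ \lesssim\ \sum_{y,z\in D}\Gamma(y,z)\ \lesssim\ \chi(2R)\sum_{|x|\leq4R}\sqrt{\tau(x)}.
\end{equation}

\medskip
\noindent\textit{Conclusion.} By Proposition \ref{prop:oneended} and Lemma \ref{lem:chi}, we have $\chi(R)\geq\lambda R$. So there are infinitely many $R$ with $\chi(2R)\geq\frac32\chi(R)$. For these values, $(\chi(2R)-\chi(R))^2\geq\chi(R)\chi(2R)/9$, and \eqref{eq:volume} follows from \eqref{eq:Vlower} and \eqref{eq:Vupper}.
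\end{proof}

\subsection{Recurrence of the UIP on the square lattice}

Let $d=1$ and denote by $(\bar A_n)$ the layers of the UIP.

\begin{theorem}[\textbf{Recurrence of the layer process}]\label{thm:recurrence}
Almost surely, the chain $(\bar A_n)$ visits every admissible subset of $\Z$ infinitely often.
\end{theorem}

\begin{proof}
We introduce
$$\Delta_n:=\max\bar A_n-\min\bar A_n,\qquad c_n:=\frac{\max\bar A_n+\min\bar A_n}2,\qquad e_n:=\frac1{3^{|\bar A_n|}h(\bar A_n)}.$$
It is proved in \cite[Section 5.2]{HMS24} that the two processes
$$\Delta_n-2\sum_{j<n}e_j\qquad\hbox{and}\qquad(\min\bar A_n)(\max\bar A_n)-\sum_{j<n}e_j=c_n^2-\frac{\Delta_n^2}4-\sum_{j<n}e_j$$
are martingales. Let $T<\infty$ be the height of the first pinching layer. The set $N(\bar A_n)$ has at least two elements, and each of the corresponding singletons is the next layer with probability $e_n$. Therefore
$$2\,\E\Big[\sum_{n<T}e_n\Big]\leq\sum_{n\geq0}\P(T=n+1)=1.$$
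Fix an integer $k\geq1$ and let $\zeta:=T\wedge\inf\{n:\Delta_n\geq k\}$. The first martingale gives $\E[\Delta_{\zeta\wedge n}]\leq1$. The width grows by at most $2$ at each step, so $\Delta_{\zeta\wedge n}\leq2k$. The second martingale then gives $\E[c_{\zeta\wedge n}^2]\leq k/2+1/2\leq k$. By Fatou's lemma and Markov's inequality,
$$\P(|c_T|\geq k)\leq\P(\Delta_\zeta\geq k)+\P(|c_\zeta|\geq k)\leq\frac2k.$$
It follows that $1-\E[\cos(\xi c_T)]\leq\E[\min(2,\xi^2c_T^2)]=O(|\xi|)$ as $\xi\to0$, so that
$$\int_{-\pi}^\pi\frac{d\xi}{1-\E[\cos(\xi c_T)]}=\infty.$$
The positions of the successive pinching layers form a symmetric random walk on $\Z$, with steps distributed as $c_T$. For such a walk, the divergence of this integral implies recurrence, by the Chung--Fuchs criterion \cite{CF51}. Thus $\bar A_n=\{0\}$ infinitely often, and we conclude by irreducibility (Remark \ref{rem:d1}).
\end{proof}

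\section{Appendix}

We prove Proposition \ref{prop:ratio}. Fix $S\neq\emptyset$ and write $b_n=b_n(S)$. The only input is the estimate $b_nt^n=e^{o(n)}$, which follows from \eqref{eq:sandwich}.

We first embed the heaps over $S$ in the lattice. Let $\tilde S\subset\ZxN$ be the set of vertices $(x,j)$ with $x\in S$ and $j\in\{0,1\}$. A vertex is \emph{supported} by a set $\bV$ if it belongs to $\tilde S$ or has a parent in $\bV$. A \emph{configuration} is a finite set $\bV\subset\ZxN$ which supports all its vertices.

Given a finite heap over $S$, place each minimal piece at the corresponding vertex of $\tilde S$, and each other piece one unit above the highest piece that it covers. By strictness, that piece has a neighboring site, so we obtain a configuration. Conversely, order the vertices of a configuration by the same rule as the pieces of a heap. Its minimal vertices lie in $\tilde S$, and two vertices with the same site are separated by a parent of the higher one. We thus get a heap over $S$, and the two maps are inverse to each other. Hence $b_n$ counts the configurations with $n$ vertices.

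A vertex $\bv$ of the lattice is \emph{free} for $\bV$ if it is supported by $\bV$ and every child of $\bv$ in $\bV$ has a parent in $\bV\setminus\{\bv\}$. This property depends only on the vertices of $\bV\setminus\{\bv\}$ within graph distance $2$ of $\bv$. If it holds, both $\bV\cup\{\bv\}$ and $\bV\setminus\{\bv\}$ are configurations. Let $F^-$ and $F^+$ be the numbers of free vertices inside and outside $\bV$, and let $F=F^-+F^+$.

\begin{lemma}\label{lem:free}
If $|\bV|=n$, then $n\lesssim F\leq2dn+|S|$. If $\bV$ is a uniform configuration with $n$ vertices, then $F^-/F\to\lambda$ in probability as $n\to\infty$.
\end{lemma}

\begin{proof}
The upper bound holds because free vertices are supported. For the lower bound, let $(x,j)\in\bV$. If one of its children is not in $\bV$, this child is free. Otherwise, if one of its grandchildren is not in $\bV$, this grandchild is free. In the remaining case $(x,j+2)$ is free, since each child $(x+y,j+3)$, $|y|=1$, has the parent $(x+2y,j+2)$ in $\bV$. So every vertex of $\bV$ is within distance $2$ of a free vertex, and $F\gtrsim n$.

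Color the lattice with finitely many colors, so that distinct vertices within distance $2$ have different colors. Fix a color $i$, and let $F_i$ and $F_i^-$ be the contributions of this color to $F$ and $F^-$. Adding or removing a free vertex of color $i$ does not change the set of free vertices of color $i$. These moves therefore split the configurations into classes, each of which is a cube $\{0,1\}^{F_i}$. Inside a class, under the weights $t^{|\bV|}$, the variable $F_i^-$ is binomial with parameters $F_i$ and $\lambda$.

Consider the classes which contain a configuration with $n$ vertices. They satisfy $F_i\leq2dn+|S|$, and their members have $O(n)$ vertices, so their total weight is $e^{o(n)}$. By Hoeffding's inequality, the configurations with $n$ vertices and $|F_i^--\lambda F_i|>\varepsilon n$ have total weight at most
$$2\exp\Big(-\frac{2\varepsilon^2n^2}{2dn+|S|}\Big)\,e^{o(n)}=o(b_nt^n).$$
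We conclude by summing over the colors and using $F\gtrsim n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ratio}]
Adding or removing one free vertex changes $F^\pm$ by at most a constant $L=L(d)$. A configuration $\bV'$ with $n+1$ vertices is obtained in exactly $F^-(\bV')$ ways by adding a free vertex to a configuration with $n$ vertices. Likewise, a configuration $\bV'$ with $n-1$ vertices is obtained in exactly $F^+(\bV')$ ways by removing one. Therefore
$$b_{n+1}\geq\sum_{|\bV|=n}\frac{F^+(\bV)}{F^-(\bV)+L},\qquad b_{n-1}\geq\sum_{|\bV|=n}\frac{F^-(\bV)}{F^+(\bV)+L}.$$
Since $\lambda/(1-\lambda)=t$, Lemma \ref{lem:free} gives $\liminf b_{n+1}/b_n\geq1/t$ and $\liminf b_{n-1}/b_n\geq t$. Together, these two bounds prove the proposition.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM15} S.~Abbes and J.~Mairesse. Uniform and Bernoulli measures on the boundary of trace monoids. \emph{J. Combin. Theory Ser. A}, 135:201--236, 2015.

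\bibitem{BAX80} R.~J. Baxter. Hard hexagons: exact solution. \emph{J. Phys. A}, 13:L61--L70, 1980.

\bibitem{CAR82} J.~L. Cardy. Directed lattice animals and the Lee--Yang edge singularity. \emph{J. Phys. A}, 15:L593, 1982.

\bibitem{CAR85} J.~L. Cardy. Conformal invariance and the Yang--Lee edge singularity in two dimensions. \emph{Phys. Rev. Lett.}, 54:1354--1356, 1985.

\bibitem{CF69} P.~Cartier and D.~Foata. \emph{Probl\`emes combinatoires de commutation et r\'earrangements}. Lecture Notes in Math. 85, Springer, 1969.

\bibitem{CF51} K.~L. Chung and W.~H.~J. Fuchs. On the distribution of values of sums of random variables. \emph{Mem. Amer. Math. Soc.}, 6, 1951.

\bibitem{DHA82} D.~Dhar. Equivalence of the two-dimensional directed-site animal problem to Baxter's hard-square lattice-gas model. \emph{Phys. Rev. Lett.}, 49:959--962, 1982.

\bibitem{DHA83} D.~Dhar. Exact solution of a directed-site animals-enumeration problem in three dimensions. \emph{Phys. Rev. Lett.}, 51:853--856, 1983.

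\bibitem{FIS78} M.~E. Fisher. Yang--Lee edge singularity and $\phi^3$ field theory. \emph{Phys. Rev. Lett.}, 40:1610--1613, 1978.

\bibitem{FK07} S.~Foss and D.~Korshunov. Lower limits and equivalences for convolution tails. \emph{Ann. Probab.}, 35:366--383, 2007.

\bibitem{GLA24} N.~Gladkov. Percolation inequalities and decision trees. arXiv:2408.08457, 2024.

\bibitem{HMS24} O.~H\'enard, \'E.~Maurel-Segala and A.~Singh. The local limit of rooted directed animals on the square lattice. arXiv:2401.12935, 2024.

\bibitem{HJ04} R.~van der Hofstad and A.~A. J\'arai. The incipient infinite cluster for high-dimensional unoriented percolation. \emph{J. Stat. Phys.}, 114:625--663, 2004.

\bibitem{KES63} H.~Kesten. On the number of self-avoiding walks. \emph{J. Math. Phys.}, 4:960--969, 1963.

\bibitem{LSW04} G.~F. Lawler, O.~Schramm and W.~Werner. On the scaling limit of planar self-avoiding walk. \emph{Proc. Sympos. Pure Math.}, 72(2):339--364, 2004.

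\bibitem{MAD99} N.~Madras. A pattern theorem for lattice clusters. \emph{Ann. Comb.}, 3:357--384, 1999.

\bibitem{PF99} Y.~Park and M.~E. Fisher. Identity of the universal repulsive-core singularity with Yang--Lee edge criticality. \emph{Phys. Rev. E}, 60:6323--6328, 1999.

\bibitem{SS05} A.~D. Scott and A.~D. Sokal. The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma. \emph{J. Stat. Phys.}, 118:1151--1261, 2005.

\bibitem{TOD97} S.~Todo. Transfer-matrix study of hard-core singularity for hard-square lattice gas. arXiv:cond-mat/9703176, 1997.

\bibitem{VIE86} G.~X. Viennot. Heaps of pieces, I: basic definitions and combinatorial lemmas. In \emph{Combinatoire \'enum\'erative}, Lecture Notes in Math. 1234, pages 321--350. Springer, 1986.

\end{thebibliography}

\end{document}
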